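\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\Ex}{{\mathbf E}}
\newcommand{\Pb}{{\mathbf P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\iy}{{\infty}}
\newcommand{\g}{{\gamma}}
\newcommand{\vep}{{\varepsilon}}

\begin{document}

\title[Constants in Jackson's Inequality]
{Sharp Constants in Jackson's Inequality for $2<p<\infty$
and Certain Multivariate Inequalities of Different Metrics}
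\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sharp constants, Jackson's inequality, Jung constant, inequalities
of different metrics, trigonometric polynomials, entire functions of
exponential type.}
\subjclass[2020]{Primary 41A17, 41A44, Secondary 41A63, 42A10}

\begin{abstract}
We prove that for $2<p<\infty$ the sharp constant in Jackson's inequality in
$L_p$ is strictly greater than its expected value $2^{-1/p}$. This holds for
entire functions of exponential type with any step of the modulus of
continuity, and for trigonometric polynomials unless all shifts are admitted.
We also find the exact exponential order of the excess by relating it to an
inequality of different metrics. For entire functions of spherical type $1$ and
the step $\tau$, the excess is $\exp(-p\tau/(p-2)+O(\log\tau))$ in every
dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}
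\noindent
Ganzburg \cite{G1,G2} showed that sharp constants in multivariate polynomial
inequalities of different metrics tend, after normalization, to constants for
entire functions of exponential type. Behind such limit relations stands the
question of what the sharp constants of approximation theory are outside $L_2$.
We take up this question for Jackson's inequality in $L_p$, $2<p<\iy$, where the
expected answer has been $2^{-1/p}$. This answer turns out to be wrong, and its
error is governed by an inequality of different metrics for entire functions.
\vspace{.12in}\\
\textbf{Notation.}
We write $(x,y)$ and $|x|$ for the inner product and the norm in $\R^m$, and we
set $\T^m:=\R^m/2\pi\Z^m$. The Lebesgue measure and the indicator of a set $S$
are $|S|$ and $\one_S$. Functions are complex-valued, $\|\cdot\|_s$ is the norm
in $L_s(\R^m)$ or $L_s(\T^m)$, and $\Delta_tf:=f(\cdot+t)-f$. Apart from the
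historical remarks,
\[
2<p<\iy,\qquad q:=\frac{p}{p-1},\qquad \g:=\frac{p}{p-2}.
\]

Let $V$ and $U$ be compact convex bodies in $\R^m$, symmetric about the origin,
and let $h_V(y):=\max_{x\in V}(x,y)$. The spectrum of a function is the support
of its Fourier transform. For $a>0$, $\TT_{aV}$ is the space of trigonometric
polynomials with the spectrum in $aV\cap\Z^m$. For $1\le s\le\iy$, $B_{V,s}$ is
the space of functions from $L_s(\R^m)$ with the spectrum in $V$. Every
$g\in B_{V,s}$ is entire and satisfies the classical inequalities
\begin{equation}\label{E1.1}
\|g\|_\iy+\|\nabla g\|_\iy\le C(V)\|g\|_s,\qquad
|g(x+iy)|\le\|g\|_\iy e^{h_V(y)}.
\end{equation}
If $V$ is the ball of radius $\sigma$, then $B_{V,s}$ consists of all entire
functions of spherical type $\sigma$ from $L_s(\R^m)$ (see \cite[Ch. 3]{N} and
\cite{NW}).

Positive constants $C,C_1,C_2,\ldots$ depend only on $p,V$, and $U$, unless
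stated otherwise. The value of $C$ may change from line to line.
\vspace{.12in}\\
\textbf{Jackson-Type Inequalities.}
Let $E_{n-1}(f)_p$ be the error of best approximation of $f\in L_p(\T^1)$ by
trigonometric polynomials of degree less than $n$, and let $\K_p(n,\delta)$ be
the least constant in the inequality
\[
E_{n-1}(f)_p\le\K_p(n,\delta)\max_{|t|\le\delta}\|\Delta_tf\|_p.
\]
Soon after Korneichuk's work \cite{K} on the uniform metric, Berdyshev \cite{B}
found the lower estimate
\begin{equation}\label{E1.2}
\K_p(n,\delta)\ge\max\{2^{1/p-1},2^{-1/p}\},\qquad 1\le p<\iy.
\end{equation}
Its right-hand side is the Jung constant of $L_p$ (see Pichugov \cite{P} and
Ivanov \cite{I2}). Chernykh proved that \eqref{E1.2} is an equality for $p=2$,
$\delta=\pi/n$ \cite{C1} and for $1\le p<2$, $\delta=2\pi/n$ \cite{C2}.
Multivariate versions of these theorems were obtained by Yudin \cite{Y}, Ivanov
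\cite{I1}, and Gorbachev \cite{Go1}; see \cite{GIT} for later work. It is natural
to conjecture that \eqref{E1.2} is an equality for $2<p<\iy$ as well, with
$\delta=\tau/n$ and a suitable $\tau=\tau(p)$. To our knowledge, this problem has
remained open. The parallel theory of Bernstein--Nikolskii constants is surveyed
in \cite{Go2}, and recent results on the constants from \cite{G2} for $p=1$ are in
\cite{Go3,Go4}.

We obtain three results. First, in Section \ref{S2} we prove general lower and
upper estimates of Jackson constants (Theorems \ref{T2.1} and \ref{T2.2}). In
Section \ref{S3} they give a negative solution of the problem in every dimension
(Corollary \ref{C3.1}). For $m=1$ and every $n\in\N$, it reads
\begin{equation}\label{E1.3}
\K_p(n,\delta)=2^{-1/p}\quad\text{if and only if}\quad\delta\ge\pi.
\end{equation}

Second, in Section \ref{S4} we estimate the excess of the Jackson constant for
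entire functions over $2^{-1/p}$ from both sides in terms of a Remez-type
constant (Theorem \ref{T4.1}). This determines the exponential order of the
excess for arbitrary convex spectra (Corollaries \ref{C4.3} and \ref{C4.4}).

Third, a limit relation of the kind studied in \cite{G1,G2} (Theorem \ref{T4.2})
carries these estimates over to polynomials. In particular
(Corollary \ref{C4.5}),
\begin{equation}\label{E1.4}
\sup_{n\in\N}\K_p(n,\tau/n)
=2^{-1/p}+\exp\left(-\frac{p\,\tau}{p-2}+O(\log\tau)\right),\qquad\tau\to\iy.
\end{equation}

Section \ref{S5} collects the required properties of entire functions, and
Theorems \ref{T4.1} and \ref{T4.2} are proved in Section \ref{S6}. We do not find
the exact value of the constant for a fixed $\tau$, nor the power of $\tau$ hidden
in the remainder of \eqref{E1.4}.

\section{General Estimates of Jackson Constants}\label{S2}
\noindent
Let $X$ be $\R^m$ or $\T^m$, let $Y$ be a closed subspace of $L_p(X)$, and let
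$K=-K$ be a compact neighborhood of the origin in $X$. We set
\[
E(f):=\inf_{g\in Y}\|f-g\|_p,\qquad\omega(f):=\max_{t\in K}\|\Delta_tf\|_p.
\]
The Jackson constant $\J(Y,K)$ is the least number such that
$E(f)\le\J(Y,K)\,\omega(f)$ for all $f\in L_p(X)$; it is infinite if there is no
such number. Two conditions on $Y$ are used below.
\begin{itemize}
\item[(C1)] Bounded subsets of $Y$ are relatively compact in $L_p(\Omega)$ for
every compact set $\Omega\subseteq X$.
\item[(C2)] $Y$ is invariant under translations and under the reflection
$x\mapsto-x$.
\end{itemize}

\begin{theorem}\label{T2.1}
Let $Y$ satisfy (C1), and let $S\subseteq X$ be a compact set with $|S|>0$.
Suppose that a real-valued function $D\in L_q(X)$ equals $1$ on $S+K$ and that
$\int_XDg=0$ for all $g\in Y$. Then
\[
\J(Y,K)\ge2^{-1/p}+C_1(p)\left(\frac{|S|^{1/q}}{\|D\|_q}\right)^{\g}.
\]
\end{theorem}

\begin{theorem}\label{T2.2}
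Let $Y$ satisfy (C2). Let $w$ be a probability density on $X$ with
$\operatorname{supp}w-\operatorname{supp}w\subseteq K$. Suppose that
$|W-w|\le\kappa*w$ for some $W\in Y\cap L_1(X)$ and some nonnegative
$\kappa\in L_1(X)$. If $C_2(p)\|\kappa\|_1^{2\g}<1$, then
\[
\J(Y,K)\le\frac{2^{-1/p}}{1-C_2(p)\|\kappa\|_1^{2\g}}.
\]
\end{theorem}

The constant $2^{-1/p}$ comes from functions that consist of sparse narrow
spikes. Concentrated and rapidly oscillating test functions are traditional in
lower estimates of Jackson constants (cf. \cite{B,I2}). The new step is to choose
the signs of the spikes according to $D$ and to lift the function slightly between
the spikes on $S$. All spikes within reach of $S$ are positive, so the lift
shortens every difference between a spike and a lifted point. The gain is linear
in the height of the lift, while the cost is its $p$th power.

To place the spikes, we fix $\theta\in(0,1)$. Let $\chi$ be the $1$-periodic
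function that equals $1$ on $[0,\theta)$ and $0$ on $[\theta,1)$, and let
$\chi_N(x):=\chi(N|x|^2)$. For $X=\T^m$ we use this formula on
$Q:=[-\pi,\pi)^m$ and extend it periodically.

\begin{lemma}\label{L2.3}
Let $N\to\iy$ along a sequence, let $u_N\to u$ in $L_1(X)$, and let
$t_N\to t\ne0$ in $X$. Then
\begin{equation}\label{E2.1}
\int_Xu_N\chi_N\to\theta\int_Xu,\qquad
\int_Xu_N(x)\chi_N(x)\chi_N(x+t_N)\,dx\to\theta^2\int_Xu.
\end{equation}
\end{lemma}
\begin{proof}
Let $X=\R^m$. For integers $(j,l)\ne(0,0)$ and every $u\in L_1(\R^m)$,
\begin{equation}\label{E2.2}
\int_{\R^m}u(x)\exp\left(2\pi iN\left(j|x|^2+l|x+t_N|^2\right)\right)dx\to0.
\end{equation}
If $j+l=0$, this is the Riemann--Lebesgue lemma, since $N|lt_N|\to\iy$. If
$j+l\ne0$, then integration by parts gives \eqref{E2.2} for smooth $u$ whose
compact support does not contain $-lt/(j+l)$, and such functions are dense in
$L_1(\R^m)$.

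It suffices to prove \eqref{E2.1} when $u_N=u$ is a probability density. By
\eqref{E2.2}, the images of the measure $u\,dx$ under the maps
$x\mapsto(N|x|^2,N|x+t_N|^2)$ converge weakly to the Lebesgue measure on
$\R^2/\Z^2$. Evaluating them on $[0,\theta)\times[0,1)$ and on $[0,\theta)^2$, we
get \eqref{E2.1}.

For $X=\T^m$, choose representatives $t_N\to t\notin2\pi\Z^m$ and split $Q$ into
the sets $Q\cap(Q+2\pi k-t_N)$, $k\in\Z^m$. Only finitely many $k$ occur, and the
indicators of these sets converge in $L_1$. It remains to apply the previous case
on each set, with the shifts $t_N-2\pi k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.1}]
Let $H:=|D|^{q-1}\operatorname{sgn}D$, $A:=\|H\|_p^p=\|D\|_q^q$, and $s:=|S|/A$.
Then $0<s\le1$, because $D=1$ on $S$. We set
\begin{equation}\label{E2.3}
\beta:=\left(2^{-p-3}s\right)^{1/(p-2)},\qquad\theta:=2^{-p-1}s\beta,\qquad
F:=\beta\one_S,
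\end{equation}
and consider the functions
\[
f_N:=\chi_NH+(1-\chi_N)F.
\]

We first estimate $E(f_N)$. Choose $g_N\in Y$ with
$\|f_N-g_N\|_p\le E(f_N)+1/N$. The sequence $\{g_N\}$ is bounded in $L_p(X)$, and
we claim that
\[
\int_Xg_ND\chi_N=\int_Xg_ND(\chi_N-\theta)\to0.
\]
Indeed, by H\"older's inequality the part of the last integral outside a large
compact set $\Omega$ is uniformly small. By (C1), every subsequence of
$\{g_ND\one_\Omega\}$ has a further subsequence that converges in $L_1(X)$. So the
part over $\Omega$ tends to zero by Lemma \ref{L2.3}. The same lemma gives
$\int_Xf_ND\chi_N=\|D\chi_N\|_q^q\to\theta A$. Hence
\begin{equation}\label{E2.4}
\liminf_{N\to\iy}E(f_N)\ge
\lim_{N\to\iy}\frac{\left|\int_X(f_N-g_N)D\chi_N\right|}{\|D\chi_N\|_q}
=(\theta A)^{1/p}.
\end{equation}

Next, we estimate $\omega(f_N)$. Considering the four possible values of the pair
$(\chi_N(x),\chi_N(x+t))$, we obtain
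\begin{equation}\label{E2.5}
\begin{split}
\|\Delta_tf_N\|_p^p&\le\int_X|\Delta_tH(x)|^p\chi_N(x)\chi_N(x+t)\,dx\\
&\quad+\sum_{\pm}\int_X|H(x)-F(x\pm t)|^p\chi_N(x)\,dx+2\beta^p|S|.
\end{split}
\end{equation}
Since $H=1$ on $S+K$, we also have
\begin{equation}\label{E2.6}
\|H-F(\cdot\pm t)\|_p^p=A-|S|\left(1-(1-\beta)^p\right)\le A(1-s\beta),
\qquad t\in K.
\end{equation}
Let $\omega(f_N)$ be attained at $t_N\in K$. Pass to a subsequence along which
$\omega(f_N)$ tends to its upper limit and $t_N\to t\in K$. Translation is
continuous in $L_p(X)$, so Lemma \ref{L2.3} applies to \eqref{E2.5} with the
shifts $t_N$. The first integral tends to
$\theta^2\|\Delta_tH\|_p^p\le2^p\theta^2A$. (For $t=0$ this holds because
$\|\Delta_{t_N}H\|_p\to0$.) The other two integrals tend to
$\theta\|H-F(\cdot\pm t)\|_p^p$. By \eqref{E2.6} and \eqref{E2.3},
\begin{equation}\label{E2.7}
\limsup_{N\to\iy}\omega(f_N)^p
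\le2\theta A\left(2^{p-1}\theta+1-s\beta+\frac{s\beta^p}{\theta}\right)
=2\theta A\left(1-\frac{s\beta}{2}\right).
\end{equation}
Now \eqref{E2.4} and \eqref{E2.7} yield
\[
\J(Y,K)\ge2^{-1/p}\left(1-\frac{s\beta}2\right)^{-1/p}
\ge2^{-1/p}\left(1+\frac{s\beta}{2p}\right).
\]
This proves the theorem, since $s\beta=2^{-(p+3)/(p-2)}s^{\g/q}$.
\end{proof}

The proof of Theorem \ref{T2.2} starts from duality and from averaging over shifts
with a weight, as in \cite{C1,C2}. It requires a stability version of the classical
inequality $\Ex|Z-Z'|^q\le2\Ex|Z|^q$. That inequality and its proof by
characteristic functions go back to Schoenberg \cite{S} and to von Bahr and Esseen
\cite{BE}.

\begin{lemma}\label{L2.4}
Let $Z$ and $Z'$ be independent identically distributed complex random variables
with $M:=\Ex|Z|^q<\iy$. Then $d:=2M-\Ex|Z-Z'|^q\ge0$, and
\begin{equation}\label{E2.8}
\Ex|Z|^{q-1}\le C(p)\,d^{1/p},\qquad\Ex|Z|\le C(p)\,M^{1-2/p}d^{1/p}.
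\end{equation}
\end{lemma}
\begin{proof}
We identify $\CC$ with $\R^2$ and set $\varphi(\xi):=\Ex e^{i(\xi,Z)}$. Since
$1<q<2$, there is $c>0$ such that
$|z|^q=c\int_{\R^2}(1-\cos(\xi,z))|\xi|^{-2-q}d\xi$. Therefore
\begin{equation}\label{E2.9}
d=c\int_{\R^2}\frac{2(1-\operatorname{Re}\varphi)-(1-|\varphi|^2)}{|\xi|^{2+q}}\,d\xi
=c\int_{\R^2}\frac{|1-\varphi(\xi)|^2}{|\xi|^{2+q}}\,d\xi.
\end{equation}
The mean of $1-\cos(\xi,z)$ over the disk $|\xi|\le1/s$ is a continuous function
of $|z|/s$, which is positive for $z\ne0$ and tends to $1$ at infinity. So it is
bounded below by an absolute positive constant for $|z|\ge s$. Consequently, the
mean of $|1-\varphi|$ over this disk is at least a constant multiple of
$\Pb(|Z|>s)$. By \eqref{E2.9} and the Cauchy--Schwarz inequality,
\begin{equation}\label{E2.10}
\Pb(|Z|>s)\le Cd^{1/2}s^{-q/2},\qquad s>0.
\end{equation}
If $d=0$, then $Z=0$. Otherwise, since $q-1<q/2<1$, we have for all $s_0,s_1>0$
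\begin{align*}
\Ex|Z|^{q-1}&=(q-1)\int_0^\iy s^{q-2}\,\Pb(|Z|>s)\,ds
\le s_0^{q-1}+Cd^{1/2}s_0^{q/2-1},\\
\Ex|Z|&=\int_0^\iy\Pb(|Z|>s)\,ds\le Cd^{1/2}s_1^{1-q/2}+CMs_1^{1-q}.
\end{align*}
In the second line we used \eqref{E2.10} for $s<s_1$ and
$\Pb(|Z|>s)\le Ms^{-q}$ for $s\ge s_1$. The choice $s_0=d^{1/q}$,
$s_1=(M^2/d)^{1/q}$ gives \eqref{E2.8}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2.2}]
Let $E(f)=1$, and let $P\in Y$ be the best approximant to $f$. We set $u:=f-P$ and
$\psi:=|u|^{p-2}\bar u$. Then
\begin{equation}\label{E2.11}
\|\psi\|_q=\int_Xu\psi=1,\qquad|u|=|\psi|^{q-1},\qquad
\int_Xg\psi=0\quad(g\in Y).
\end{equation}
For $v\in L_1(X)$, we write $A_vh(x):=\int_Xh(x+y)v(y)\,dy$. Let $\eta$ and
$\eta'$ be independent random points of $X$ with the density $w$. For almost every
$x$, Lemma \ref{L2.4} applies to $Z=\psi(x+\eta)$ and $Z'=\psi(x+\eta')$. Denote
the corresponding numbers by $M(x)$ and $d(x)$. Then $\int_XM=1$ and
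$\DD:=\int_Xd\in[0,2]$. We integrate the $p$th power of the first inequality in
\eqref{E2.8} and the $q$th power of the second one. Since $q(1-2/p)+q/p=1$,
H\"older's inequality gives
\begin{equation}\label{E2.12}
\bigl\|A_w|u|\bigr\|_p\le C\DD^{1/p},\qquad
\bigl\|A_w|\psi|\bigr\|_q\le C\DD^{1/p}.
\end{equation}

Consider
\[
I:=\Ex\int_X\bigl(f(x+\eta)-f(x+\eta')\bigr)
\bigl(\psi(x+\eta)-\psi(x+\eta')\bigr)\,dx.
\]
As $\eta-\eta'\in K$, H\"older's inequality shows that
\begin{equation}\label{E2.13}
|I|\le\omega(f)(2-\DD)^{1/q}\le2^{1/q}\omega(f)\left(1-\frac{\DD}{2q}\right).
\end{equation}
On the other hand, by (C2) and \eqref{E2.11} we may replace $f$ by $u$ in $I$.
With the bounded function $\Gamma(t):=\int_Xu(x+t)\psi(x)\,dx$, we get
\[
I=2-2I_1,\qquad I_1:=\int_X\int_X\Gamma(y-y')w(y)w(y')\,dy\,dy'.
\]
Again by (C2) and \eqref{E2.11}, $\int_X\psi(x\pm y)W(y)\,dy=0$ for all $x$. Hence
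$\int_X\Gamma(t\pm y)W(y)\,dy=0$ for all $t$, and both factors $w$ in $I_1$ may be
replaced by $v:=w-W$. Since $|v|\le\kappa*w$, it follows from \eqref{E2.12} that
\[
|I_1|=\left|\int_XA_vu\cdot A_v\psi\right|
\le\bigl\|A_\kappa A_w|u|\bigr\|_p\bigl\|A_\kappa A_w|\psi|\bigr\|_q
\le C\|\kappa\|_1^2\DD^{2/p}.
\]
By Young's inequality with the exponents $p/2$ and $\g$, the last expression is at
most $\DD/(2q)+C\|\kappa\|_1^{2\g}$. Thus
\begin{equation}\label{E2.14}
|I|\ge2\left(1-\frac{\DD}{2q}-C\|\kappa\|_1^{2\g}\right).
\end{equation}
We compare \eqref{E2.13} with \eqref{E2.14} and note that $1-\DD/(2q)\ge1/p$. This
gives $\omega(f)\ge2^{1/p}\bigl(1-pC\|\kappa\|_1^{2\g}\bigr)$, as required.
\end{proof}

\section{Special Cases}\label{S3}
\noindent
\textbf{Conditions in Special Cases.}
We apply the general theorems to $Y=\TT_{aV}$ on $\T^m$ and to $Y=B_{V,p}$ on
$\R^m$. Since $V=-V$, both spaces satisfy (C2) and are closed under complex
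conjugation. The first space is finite-dimensional, so it satisfies (C1). The
second one satisfies (C1) by \eqref{E1.1} and the Arzel\`a--Ascoli theorem. The
corresponding constants are
\[
\J^*(a,\delta):=\J(\TT_{aV},\delta U),\qquad\J(\tau):=\J(B_{V,p},\tau U),
\]
where $\delta U$ is taken modulo $2\pi\Z^m$. If $m=1$ and $V=U=[-1,1]$, then
\begin{equation}\label{E3.1}
\K_p(n,\delta)=\J^*(a,\delta),\qquad n-1<a<n.
\end{equation}
\textbf{Trigonometric Polynomials.}
The following statement contains \eqref{E1.3}.

\begin{corollary}\label{C3.1}
Let $m\in\N$, $a>0$, and $\delta>0$. If $\delta U+2\pi\Z^m=\R^m$, then
$\J^*(a,\delta)=2^{-1/p}$. In all other cases, $\J^*(a,\delta)>2^{-1/p}$.
\end{corollary}
\begin{proof}
Let $K$ be the image of $\delta U$ in $\T^m$, and suppose first that $K\ne\T^m$.
If $S$ is a small closed ball centered at the origin, then
$\Omega:=\T^m\setminus(S+K)$ is open and nonempty. So $\int_\Omega T_1T_2$ is an
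inner product on the space of real polynomials from $\TT_{aV}$. Hence there is a
real $T_0\in\TT_{aV}$ such that
\[
\int_\Omega T_0T=-\int_{S+K}T,\qquad T\in\TT_{aV}.
\]
Theorem \ref{T2.1} with $D=\one_{S+K}+T_0\one_\Omega$ gives the strict inequality.

Now let $K=\T^m$. Theorem \ref{T2.2} with $W=w=(2\pi)^{-m}$ and $\kappa=0$ gives
$\J^*(a,\delta)\le2^{-1/p}$. For the reverse inequality, take $f=\one_S$ with
$|S|\to0$. Then $\omega(f)^p\le2|S|$. The best approximants tend to zero in $L_p$,
hence uniformly, and so $E(f)^p\ge(1-o(1))|S|$.
\end{proof}

The equality case is known (see \cite{I2}); the strict inequality is the new part.
Functions that have a spectral gap and keep their sign on long intervals, as $D$
does, were studied by Logan \cite{L}.

\begin{remark}\label{R3.2}
The functions $f_N$ in the proof of Theorem \ref{T2.1} are real-valued, and $E$
and $\omega$ are continuous on $L_p$. So the strict inequality persists if the
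constant is computed over smooth real-valued functions only.
\end{remark}

\section{Limit Relations for the Constants}\label{S4}
\noindent
Let $\RR(\tau)$ be the sharp constant in the Remez-type inequality
\[
\|g\|_{L_\iy(\R^m)}\le\RR(\tau)\|g\|_{L_\iy(\R^m\setminus\tau U)},
\qquad g\in B_{V,\iy}.
\]
By Lemma \ref{L5.1} below, it is finite and the limit
\[
\rho(V,U):=\lim_{\tau\to\iy}\tau^{-1}\log\RR(\tau)\in(0,\iy)
\]
exists. We also set $r:=\min_{u\in\partial U}h_V(u)$. If $U$ is the unit ball,
then $r$ is the inradius of $V$.

\begin{theorem}\label{T4.1}
For every $\tau>0$,
\begin{equation}\label{E4.1}
\J(\tau)-2^{-1/p}\ge C_3\bigl((1+\tau)^m\RR(\tau+2)\bigr)^{-\g}>0.
\end{equation}
For all sufficiently large $\tau$,
\begin{equation}\label{E4.2}
\J(\tau)-2^{-1/p}\le C_4\bigl(\tau^{-2m}\RR(\tau/4-1/2)^4\bigr)^{-\g}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T4.2}
For every $\tau>0$,
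\[
\lim_{a\to\iy}\J^*(a,\tau/a)=\sup_{a>0}\J^*(a,\tau/a)=\J(\tau).
\]
\end{theorem}

For Bernstein--Nikolskii constants, limit relations of this kind are due to Levin
and Lubinsky \cite{LL}, Ganzburg and Tikhonov \cite{GT}, and Ganzburg
\cite{G1,G2}. The proof of Theorem \ref{T4.2} is a standard transference argument.
Both theorems are proved in Section \ref{S6}, and here we derive their
consequences.

\begin{corollary}\label{C4.3}
For arbitrary $V$ and $U$,
\[
\lim_{\tau\to\iy}\frac{\log\left(\J(\tau)-2^{-1/p}\right)}{\tau}
=-\frac{p}{p-2}\,\rho(V,U).
\]
\end{corollary}
\begin{proof}
The logarithms of both bounds in Theorem \ref{T4.1} equal
$-\g\rho(V,U)\tau+o(\tau)$.
\end{proof}

\begin{corollary}\label{C4.4}
If $V$ or $U$ is an ellipsoid, then for all sufficiently large $\tau$,
\[
C_5\,\tau^{-m\g}e^{-\g r\tau}\le\J(\tau)-2^{-1/p}\le C_6\,\tau^{2m\g}e^{-\g r\tau}.
\]
In particular, this holds with $r=1$ for entire functions of spherical type $1$
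and the Euclidean modulus of continuity.
\end{corollary}
\begin{proof}
By Lemma \ref{L5.1}, $e^{r\tau}/2\le\RR(\tau)\le e^{r\tau}$. It remains to use
Theorem \ref{T4.1}.
\end{proof}

\begin{corollary}\label{C4.5}
Relation \eqref{E1.4} holds. It remains valid with $\liminf_{n\to\iy}$ in place of
$\sup_{n\in\N}$.
\end{corollary}
\begin{proof}
Let $m=1$, $V=U=[-1,1]$, and $\tau>1$. Choose $a\in(n-1,n)$ so that
$(\tau-1)/a\le\tau/n$. The constant $\J^*(a,\delta)$ is nonincreasing in $\delta$,
so by \eqref{E3.1},
\[
\J^*(a,\tau/a)\le\K_p(n,\tau/n)\le\J^*(a,(\tau-1)/a).
\]
By Theorem \ref{T4.2}, the lower limit and the supremum of $\K_p(n,\tau/n)$ lie
between $\J(\tau)$ and $\J(\tau-1)$. Now apply Corollary \ref{C4.4}.
\end{proof}

\section{Properties of Entire Functions}\label{S5}
\noindent
We fix a strictly positive Schwartz function $h$ with the spectrum in $V$. For
example, take the convolution of $e^{-|x|^2}$ with $|\zeta|^2$, where $\zeta\ne0$
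is a Schwartz function with the spectrum in $V/2$. The first lemma rests on
classical univariate arguments (cf. \cite{L}).

\begin{lemma}\label{L5.1}
(a) $\RR(\tau)\le e^{r\tau}$.\\
(b) If $V$ or $U$ is an ellipsoid, then $\RR(\tau)\ge\cosh r\tau$.\\
(c) The limit $\rho(V,U)$ exists, and $0<\rho(V,U)\le r$.
\end{lemma}
\begin{proof}
(a) Let $g\in B_{V,\iy}$ satisfy $|g|\le1$ outside $\tau U$, and choose
$u\in\partial U$ with $h_V(u)=r$. Since $\tau U-\tau U=2\tau U$, every line
parallel to $u$ can be written as $\{x+su:s\in\R\}$ with $x+su\notin\tau U$ for
$|s|>\tau$. The function
\[
\Phi(z):=g(x+zu)\exp\left(-r\sqrt{\tau^2-z^2}\right)
\]
is analytic in the plane slit along $(-\iy,-\tau]$ and $[\tau,\iy)$. It is bounded
there, by \eqref{E1.1} and the inequality
$\operatorname{Re}\sqrt{\tau^2-z^2}\ge|\operatorname{Im}z|$. Its boundary values
on the slits do not exceed $1$ in modulus. By the Phragm\'en--Lindel\"of
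principle, $|\Phi|\le1$. So $|g|\le e^{r\tau}$ on the line.

(b) The numbers $\RR(\tau)$ and $r$ do not change if $U$ and $V$ are replaced by
$LU$ and $(L^T)^{-1}V$, where $L$ is an invertible matrix. So we may assume that
$U$ is the unit ball or that $V$ is the ball of radius $r$. In either case, $U$
contains the unit ball and $V$ contains the ball of radius $r$. It remains to take
$g(x)=\cos\bigl(r\sqrt{|x|^2-\tau^2}\bigr)$.

(c) The function $\RR$ is nondecreasing. Considering $g(x/k)^k$, we see that
$\RR(k\tau)\ge\RR(\tau)^k$ for $k\in\N$. Hence
$\log\RR(\tau)\ge\lfloor\tau/\tau_0\rfloor\log\RR(\tau_0)$ for every $\tau_0>0$,
and so $\tau^{-1}\log\RR(\tau)$ tends to its supremum. This supremum is at most
$r$ by (a). It is positive by (b), applied to a ball contained in $U$.
\end{proof}

The lower estimate in Theorem \ref{T4.1} is based on the following inequality of
different metrics.

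\begin{lemma}\label{L5.2}
For $R\ge1$ and $g\in B_{V,p}$,
\[
\left|\int_{RU}g\right|\le CR^m\RR(R+1)\|g\|_{L_p(\R^m\setminus RU)}.
\]
\end{lemma}
\begin{proof}
Denote the last norm by $M$, and let $\phi:=\one_U/|U|$. Then
$g*\phi\in B_{V,\iy}$, and $|g*\phi|\le|U|^{-1/p}M$ outside $(R+1)U$. Therefore
$\|g*\phi\|_\iy\le|U|^{-1/p}\RR(R+1)M$. The function $\phi_1:=\phi*\one_{(R+1)U}$
takes values in $[0,1]$, equals $1$ on $RU$, and vanishes outside $(R+2)U$. Since
$\int_{\R^m}g\phi_1=\int_{(R+1)U}g*\phi$, we get
\[
\left|\int_{RU}g\right|\le|(R+1)U|\,\|g*\phi\|_\iy+|(R+2)U|^{1/q}M.
\]
This proves the lemma, because $\RR\ge1$.
\end{proof}

The last lemma supplies the kernels for Theorem \ref{T2.2}.

\begin{lemma}\label{L5.3}
For all sufficiently large $R$, there are nonnegative functions $W\in B_{V,1}$ and
$\kappa\in L_1(\R^m)$ such that $w:=W\one_{RU}$ is a probability density,
$|W-w|\le\kappa*w$, and
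\[
\|\kappa\|_1\le CR^m\RR((R-1)/2)^{-2}.
\]
\end{lemma}
\begin{proof}
Let $\alpha:=(R-1)/(2R)$. By Lemma \ref{L5.1} (c), $\RR(\alpha R)>2$ for large
$R$. Choose $g\in B_{V,\iy}$ such that $|g|\le1$ outside $\alpha RU$ and
$M:=\|g\|_\iy\ge\RR(\alpha R)/2>1$. The function $G(x):=|g(\alpha x)|^2$ has the
spectrum in $2\alpha V\subseteq V$. It is at most $1$ outside $RU$, and it attains
its maximum $M^2$ at a point $x_0\in RU$. By \eqref{E1.1}, $G\ge M^2/2$ on
$x_0+2\vep U$, where $\vep\in(0,1)$ depends only on $V$ and $U$. In particular,
$G\ge M^2/2$ on the subset $(1-\vep/R)x_0+\vep U$ of $RU$.

We set $W(x):=c\,G(x)h(x/R)$, where $c$ is chosen so that $\int_{RU}W=1$. Since
$\min_Uh>0$, we have $c\le CM^{-2}$. The spectrum of $W$ lies in
$(2\alpha+1/R)V=V$. Finally, let
\[
\kappa(x):=c\max_{y\in U}h(x/R+y).
\]
Then $\|\kappa\|_1\le CcR^m$. For $y\in RU$ we have $\kappa(x-y)\ge c\,h(x/R)$,
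and therefore $(\kappa*w)(x)\ge c\,h(x/R)\ge|W(x)-w(x)|$.
\end{proof}

\section{Proofs of Theorems \ref{T4.1} and \ref{T4.2}}\label{S6}

\begin{proof}[Proof of Theorem \ref{T4.1}]
Let $R=\tau+1$. By Lemma \ref{L5.2} and the Hahn--Banach theorem, there is
$D_1\in L_q(\R^m)$ that vanishes on $RU$ and satisfies
\[
\|D_1\|_q\le CR^m\RR(R+1),\qquad
\int_{RU}g=\int_{\R^m}D_1g\quad(g\in B_{V,p}).
\]
The space $B_{V,p}$ is spanned by its real-valued elements, so we may replace
$D_1$ by its real part. The function $D:=\one_{RU}-D_1$ annihilates $B_{V,p}$,
equals $1$ on $RU=U+\tau U$, and satisfies $\|D\|_q\le CR^m\RR(R+1)$. Theorem
\ref{T2.1} with $S=U$ and $K=\tau U$ gives \eqref{E4.1}.

Next, take $W,w$, and $\kappa$ from Lemma \ref{L5.3} with $R=\tau/2$. Then
$W\in B_{V,p}\cap L_1(\R^m)$ by \eqref{E1.1}, and
$\operatorname{supp}w-\operatorname{supp}w\subseteq\tau U$. By Lemma \ref{L5.1}
(c), $\|\kappa\|_1\to0$ as $\tau\to\iy$. So for large $\tau$, Theorem \ref{T2.2}
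gives $\J(\tau)-2^{-1/p}\le2C_2\|\kappa\|_1^{2\g}$, and \eqref{E4.2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.2}]
After a dilation, $\J^*(a,\tau/a)$ is the Jackson constant for functions with the
period cube $Q_a:=[-\pi a,\pi a)^m$, for polynomials with the spectrum in
$V\cap a^{-1}\Z^m$, and for the shifts from $\tau U$. We write $E^*$ and
$\omega^*$ for the corresponding quantities in $L_p(Q_a)$, and we keep $E$ and
$\omega$ for $\R^m$.

We first show that
\begin{equation}\label{E6.1}
\J^*(a,\tau/a)\le\J(\tau),\qquad a>0.
\end{equation}
Let $f$ be periodic with $E^*(f)=1$. As in \eqref{E2.11}, there is a periodic
function $\psi$ with the spectrum in $a^{-1}\Z^m\setminus V$ such that
$\|\psi\|_{L_q(Q_a)}=\int_{Q_a}f\psi=1$. Let $h_L:=h(\cdot/L)$, where $h$ is the
function from Section \ref{S5}, and let $f_L:=fh_L^{q-1}$. For large $L$, the
spectrum of $\psi h_L\in L_q(\R^m)$ lies at a positive distance from $V$. Hence
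$\psi h_L$ annihilates $B_{V,p}$. By the convergence of Riemann sums, we have
uniformly in $x$
\[
\sum_{k\in\Z^m}h_L^q(x+2\pi ak)=(1+o(1))\lambda_L,\qquad
\lambda_L:=\frac{L^m\|h\|_q^q}{|Q_a|},\qquad L\to\iy.
\]
Consequently,
\begin{equation}\label{E6.2}
E(f_L)\ge\frac{\left|\int_{\R^m}f\psi h_L^q\right|}{\|\psi h_L\|_q}
=(1+o(1))\lambda_L^{1/p}.
\end{equation}
Further, $\Delta_tf_L=h_L^{q-1}\Delta_tf+f(\cdot+t)\Delta_t(h_L^{q-1})$. Since
$0<q-1<1$ and $(q-1)p=q$, we have for $t\in\tau U$ and $L\ge1$
\[
\bigl|\Delta_t(h_L^{q-1})(x)\bigr|^p\le|\Delta_th_L(x)|^q
\le C(\tau)L^{-q}(1+|x|/L)^{-m-1}.
\]
The periodization of the right-hand side is $O(L^{m-q})=o(\lambda_L)$. Thus
\begin{equation}\label{E6.3}
\omega(f_L)\le(\omega^*(f)+o(1))\lambda_L^{1/p}.
\end{equation}
Now \eqref{E6.1} follows from \eqref{E6.2} and \eqref{E6.3}.

It remains to show that
\begin{equation}\label{E6.4}
\J(\tau)\le\liminf_{a\to\iy}\J^*(a,\tau/a).
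\end{equation}
Let $f\in L_p(\R^m)$ have compact support, and let $f_a$ be its periodic extension
from $Q_a$. Then $\omega^*(f_a)=\omega(f)$ for large $a$. The best approximating
polynomials $T_a$ satisfy $\|T_a\|_{L_p(Q_a)}\le2\|f\|_p$. Choose a sequence
$a\to\iy$ that realizes the lower limit in \eqref{E6.4} and along which
$T_a\one_{Q_a}$ converges weakly in $L_p(\R^m)$ to a function $g$. Let $\zeta$ be
a Schwartz function whose spectrum does not meet $V$. Then
$\int_{\R^m}T_a\zeta=0$, and so
\[
\left|\int_{Q_a}T_a\zeta\right|
\le2\|f\|_p\sum_{k\in\Z^m\setminus\{0\}}\|\zeta\|_{L_q(Q_a+2\pi ak)}\to0.
\]
Hence $g\in B_{V,p}$. By the weak lower semicontinuity of the norm, we have along
the chosen sequence
\[
E(f)\le\|f-g\|_p\le\liminf E^*(f_a)\le\omega(f)\lim\J^*(a,\tau/a).
\]
Compactly supported functions are dense in $L_p(\R^m)$, so \eqref{E6.4} holds.
Together, \eqref{E6.1} and \eqref{E6.4} prove the theorem.
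\end{proof}

\end{document}
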